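\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\title{Unirational surfaces with nonsolvable fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the finite groups that occur, in some characteristic, as the
\'etale fundamental group of a unirational surface not of general type.
They are the cyclic and dihedral groups, $A_4$, $S_4$ and $A_5$. Each of
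them also occurs for a unirational surface of general type. In particular,
in every characteristic $p\equiv-1\pmod{60}$ there are unirational surfaces
with fundamental group $A_5$. We know of no earlier unirational surface with
nonabelian fundamental group. We also prove that $m_1,\dots,m_s$ are the
multiplicities of the multiple fibres of a unirational elliptic surface, in
some characteristic dividing none of them, if and only if
$\sum(1-1/m_i)<2$. The surfaces are quotients of $C\times E$, where $C$ is
the curve
\[
 y^d=x^q-x,\qquad d\in\{2,3\},
\]
and $E$ is a supersingular elliptic curve. Supersingularity provides enough
morphisms $C\to E$ to turn a group action with fixed points into a free one.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. A surface
over $k$ is \emph{unirational} if its function field is contained in a
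rational function field in two variables. Surfaces are smooth, projective
and connected, and $\pi_1$ denotes the \'etale fundamental group. An
elliptic surface is not required to have a section or to be relatively
minimal. The multiplicity of a fibre is the greatest common divisor of the
multiplicities of its components.

In characteristic zero a unirational surface is rational, and hence simply
connected. Zariski showed that rationality can fail in characteristic $p$
\cite{Zariski}. Serre proved that the fundamental group of a unirational
variety is nevertheless finite \cite{Serre}, and its order is prime to $p$
by results of Crew and Ekedahl \cite{Crew,Ekedahl}; see \cite{CL} for an
extension to rationally chain connected varieties. The group can be
nontrivial. Shioda proved that the Fermat surface of degree $q+1$ is
unirational for every power $q$ of $p$, and obtained unirational Godeaux
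surfaces with fundamental group $\Z/5$ \cite{Shioda74,Shioda77a}. His theorem
on supersingular Kummer surfaces \cite{Shioda77b} gives unirational Enriques
surfaces with group $\Z/2$. We refer to \cite[Section~9]{Liedtke} for a
survey.

These results leave open which finite groups occur. We have not found a
nonabelian example in the literature. The usual constructions of unirational
surfaces by inseparable covers do not help, because a surface with a purely
inseparable parametrization is simply connected. This applies, for instance,
to Mitsui's elliptic Zariski surfaces \cite{Mitsui}. The elliptic surfaces
with a section studied by Katsura \cite{Katsura} and the Horikawa surfaces of
Liedtke and Sch\"utt \cite{LS} are also simply connected. Nor is it enough to
find a free action on a simply connected supersingular surface, since Church
has shown that such a surface need not be unirational \cite{Church}. In this
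paper we solve the problem for surfaces which are not of general type, with
the characteristic allowed to vary.

Let $\Gamma\le\PGL_2(k)$ be a finite group of order $n$. Suppose that there
are a power $q$ of $p$ and an integer $d\in\{2,3\}$ with
\begin{equation}\label{eq:hyp}
 q\equiv-1\pmod{dn}.
\end{equation}
Denote by $b_1,\dots,b_s$ the branch points of $\PP^1\to\PP^1/\Gamma$, and by
$e_1,\dots,e_s$ the corresponding ramification indices. We shall see that
$\Gamma\times\mu_d$ acts on the curve
\begin{equation}\label{eq:C}
 C:\qquad y^d=x^q-x.
\end{equation}
If $E$ is a supersingular elliptic curve with an automorphism of order $d$,
then $(C\times E)/\mu_d$ has a unirational and simply connected resolution
$X$. The obvious action of $\Gamma$ on $X$ has fixed points. We replace it by
an action of the form
\begin{equation}\label{eq:action}
 \gamma\cdot(c,e)=\bigl(\gamma c,\ e+P_\gamma(c)\bigr)
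\end{equation}
for suitable morphisms $P_\gamma:C\to E$. The quotients $Y=X/\Gamma$ have the
following properties.

\begin{theorem}\label{thm:construction}
Assume \eqref{eq:hyp}, and let $m_i$ be a positive divisor of $e_i$ for
$1\le i\le s$. There is a unirational elliptic surface $Y\to\PP^1/\Gamma$
over $k$ whose fibre over $b_i$ has multiplicity $m_i$, which has no other
multiple fibres, and which satisfies
\[
 h^1(Y,\OO_Y)=0,\qquad p_g(Y)=\frac{q+1}{dn}-1.
\]
If $m_i=e_i$ for every $i$, then
\[
 \pi_1(Y)\simeq\Gamma,
\]
and in this case $Y$ has Kodaira dimension one provided that $q+1>2d$.
\end{theorem}

As $p$ varies, this construction yields every possible group outside general
type, and every possible configuration of multiplicities prime to the
characteristic.

\begin{theorem}\label{thm:groups}
For a finite group $\Gamma$ the following conditions are equivalent.
\begin{enumerate}[\upshape (i)]
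\item In some characteristic, $\Gamma$ is the fundamental group of a
unirational surface which is not of general type.
\item $\Gamma$ is cyclic, dihedral, or isomorphic to $A_4$, $S_4$ or $A_5$.
\end{enumerate}
If they hold and $p\equiv-1\pmod{2|\Gamma|}$, then $\Gamma$ is the
fundamental group of unirational surfaces over $k$ of Kodaira dimension one
and arbitrarily large geometric genus. It is also the fundamental group of a
unirational surface of general type over $k$.
\end{theorem}

Here the Klein four-group is counted as dihedral.

\begin{theorem}\label{thm:fibres}
Let $m_1,\dots,m_s\ge2$ be integers. They are the multiplicities of the
multiple fibres of a unirational elliptic surface, in some characteristic not
dividing $m_1\cdots m_s$, if and only if
\begin{equation}\label{eq:spherical}
 \sum_{i=1}^s\Bigl(1-\frac1{m_i}\Bigr)<2.
\end{equation}
\end{theorem}

We record some explicit cases.

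\begin{theorem}\label{thm:examples}
\leavevmode
\begin{enumerate}[\upshape (i)]
\item If $p\equiv-1\pmod{60}$, there is a unirational surface over $k$ with
fundamental group $A_5$. For $p=179$ it can be chosen with $p_g=0$.
\item If $p\equiv-1\pmod 6$, there is a unirational surface over $k$ with
fundamental group $S_3$.
\item Let $m_1,m_2\ge2$, and suppose that a power of $p$ is congruent to $-1$
modulo $2m_1m_2$. There is a unirational elliptic surface over $k$ with
$p_g=0$ and exactly two multiple fibres, of multiplicities $m_1$ and $m_2$.
Its fundamental group is cyclic of order $\gcd(m_1,m_2)$.
\end{enumerate}
\end{theorem}

For coprime $m_1,m_2$, the last assertion gives unirational Dolgachev surfaces
of type $(m_1,m_2)$. We do not classify the fundamental groups of unirational
surfaces of general type, and we do not determine the complete list of groups
in a fixed characteristic.

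Two ingredients of the construction are classical. The parametrization of $X$
is a form of Shioda's parametrization of the Fermat surface \cite{Shioda74}.
The action \eqref{eq:action} describes a torsor under an elliptic curve over a
function field, in the sense of Ogg and Shafarevich \cite{Ogg,Shafarevich}.
For $\Gamma=\Z/2$, combining a deck transformation with a translation is a
well-known way to produce Enriques involutions; see \cite{HS}. What has to be
shown here is that a torsor with the prescribed multiple fibres can be split
by a \emph{rational} Galois cover of the base over which its Jacobian is
unirational.

Section~\ref{sec:curve} constructs the action of $\Gamma$ on $C$, and
Section~\ref{sec:cover} studies $X$. The morphisms $P_\gamma$ are found in
Section~\ref{sec:twist}, which ends with the proof of
Theorem~\ref{thm:construction}. Section~\ref{sec:classification} proves the
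two classification theorems, and Section~\ref{sec:examples} contains the
examples.

\section{Polyhedral groups and Hermitian forms}
\label{sec:curve}

In Sections~\ref{sec:curve}--\ref{sec:twist} we assume \eqref{eq:hyp}. In
particular $p\nmid dn$. Put
\[
 r=\frac{q+1}{n},
\]
so that $d\mid r$. Write the quotient map $\PP^1\to\PP^1/\Gamma$ as $u=A/B$,
where $A$ and $B$ are coprime binary forms of degree $n$. For a matrix or a
vector $g$, let $g^{(q)}$ be obtained by raising its entries to the $q$th
power.

\begin{lemma}\label{lem:form}
There is a binary form $h$, equivalent under $\GL_2(k)$ to
$x_0^qx_1-x_0x_1^q$, whose $q+1$ zeros form $r$ free orbits of $\Gamma$.
\end{lemma}

\begin{proof}
If $g\in\GL_2(k)$ represents an element of $\Gamma$, then $u\circ g=u$. Hence
\[
 (A\circ g,\,B\circ g)=\chi(g)\,(A,B)
\]
for a scalar $\chi(g)$. The map $\chi$ is a homomorphism, and
$\chi(\lambda I)=\lambda^n$. Its kernel $\widetilde\Gamma$ is therefore an
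extension of $\Gamma$ by $\mu_n$, of order prime to $p$. Let $v$ be an
eigenvector of $g\in\widetilde\Gamma$, with eigenvalue $\lambda$. Since $A(v)$
and $B(v)$ are not both zero, we have $\lambda^n=1$. Thus
$\lambda^q=\lambda^{-1}$.

It follows that the representations $g\mapsto g^{(q)}$ and
$g\mapsto(g^{T})^{-1}$ of $\widetilde\Gamma$ have the same Brauer character.
They are semisimple, and hence isomorphic. So there is $M\in\GL_2(k)$ with
$g^TMg^{(q)}=M$ for every $g\in\widetilde\Gamma$. Set
\[
 \beta(v,v')=v^TMv'^{(q)},\qquad h(v)=\beta(v,v).
\]
By Lang's theorem \cite{Lang}, applied to the unitary group, every invertible
matrix has the form $N^TN^{(q)}$. Any two forms defined in this way by
invertible matrices are therefore equivalent. In particular $h$ is equivalent
to $x_0^qx_1-x_0x_1^q$, and has $q+1$ distinct zeros. They are permuted by
$\Gamma$.

Let $g\in\widetilde\Gamma$ be nonscalar, with eigenvectors $v,v'$ and
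eigenvalues $\lambda\ne\lambda'$. Invariance gives
$\beta(v,v')=(\lambda/\lambda')\beta(v,v')$, so $\beta(v,v')=0$. As $\beta$ is
nondegenerate, $h(v)\ne0$. Thus no nontrivial element of $\Gamma$ fixes a zero
of $h$.
\end{proof}

Choose the coordinate $u$ so that it is finite at the zeros of $h$. After
rescaling $h$, we have $h=\prod_{j=1}^r(A-a_jB)$, where the $a_j$ are distinct
and are different from the $b_i$. Let $C_0$ be the smooth projective curve
\begin{equation}\label{eq:C0}
 w^d=\prod_{j=1}^r(u-a_j),
\end{equation}
on which $\zeta\in\mu_d$ acts by $w\mapsto\zeta w$. Since $d\mid r$, the cover
$C_0\to\PP^1/\Gamma$ is branched only at the $a_j$. The fibre product
\begin{equation}\label{eq:product}
 C=\PP^1\times_{\PP^1/\Gamma}C_0
\end{equation}
is smooth, because the two branch loci are disjoint. The substitution
$y=wB^{r/d}$ identifies it with the cyclic cover $y^d=h$ of $\PP^1$. By
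Lemma~\ref{lem:form}, it is therefore the irreducible curve \eqref{eq:C}, with
$\mu_d$ acting by $y\mapsto\zeta y$.

The group $\Gamma\times\mu_d$ acts on $C$, with $C/\Gamma=C_0$ and
$C/\mu_d=\PP^1$. By \eqref{eq:product}, the stabilizer $\Gamma_c$ of a point
$c\in C$ equals the stabilizer of its image in $\PP^1$. It is cyclic of order
$e_i$ if $c$ lies over $b_i$, and is trivial otherwise.

Fix a supersingular elliptic curve $E$ with an action of $\mu_d$ by group
automorphisms, such that $\zeta^*\omega=\zeta\omega$ for a nonzero invariant
differential $\omega$. For $d=2$ any supersingular curve will do. For $d=3$,
condition \eqref{eq:hyp} gives $p\equiv2\pmod3$, and we take the curve with
$j$-invariant zero.

Let $J$ be the Jacobian of $C$, of dimension $g(C)=(d-1)(q-1)/2>0$. Choose a
point $o\in C$ fixed by $\mu_d$. The Abel--Jacobi map $\iota:C\to J$ based at
$o$ is $\mu_d$-equivariant. Since $C/\mu_d$ and $E/\mu_d$ are rational, the
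sum of the elements of $\mu_d$ acts as zero on both $J$ and $E$. So both carry
an action of the ring $R$ of integers of the $d$th cyclotomic field.

\begin{lemma}\label{lem:hom}
The group $\Hom_R(J,E)$ is nonzero, and the restriction map
\[
 \Hom_R(J,E)\longrightarrow\Hom_R(J[n],E[n])
\]
is surjective.
\end{lemma}

\begin{proof}
The curve $C$ is covered by $y^{q+1}=x^q-x$, which is isomorphic over $k$ to
the Hermitian curve. All Frobenius eigenvalues of the latter over $\F_{q^2}$
are equal to $-q$. By Tate's isogeny theorem \cite{Tate}, $J$ is isogenous
over $k$ to $E^{g(C)}$. Hence $\Hom(J,E)$ has rank $4g(C)$.

For a prime $\ell\ne p$, the natural map
\[
 \Hom(J,E)\otimes\Z_\ell\longrightarrow\Hom(T_\ell J,T_\ell E)
\]
is injective with torsion-free cokernel \cite[Section~1]{Tate}. The ranks
agree, so it is bijective. Taking the elements which commute with $\mu_d$
gives
\[
 \Hom_R(J,E)\otimes\Z_\ell\simeq\Hom_R(T_\ell J,T_\ell E).
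\]
The ring $R\otimes\Z_\ell$ is a product of discrete valuation rings, so the
two Tate modules are projective over it. For $\ell=d$ it is a single discrete
valuation ring. The modules are then free and nonzero, which proves the first
assertion. Projectivity also shows that every $R$-linear map
$T_\ell J\to E[\ell^a]$ lifts to $T_\ell E$. The second assertion follows by
applying this to the primes dividing $n$ and using the Chinese remainder
theorem.
\end{proof}

\section{The covering surface}
\label{sec:cover}

Let $\mu_d$ act diagonally on $C\times E$. There are finitely many fixed
points, and at each of them the group acts on the tangent space by scalars.
After these points are blown up, the fixed locus is the union of the
exceptional curves. The quotient of the blow-up is therefore a smooth
projective surface $X$.

The first projection induces an elliptic fibration
\[
 f:X\longrightarrow C/\mu_d=\PP^1,
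\]
with a section coming from $C\times\{0\}$. Let $x\in\PP^1$. If $h(x)\ne0$, the
fibre $X_x$ is the isomorphic image of $\{c\}\times E$ for any $c$ over $x$.
If $h(x)=0$, the support of $X_x$ consists of $E/\mu_d$ and the images of the
exceptional curves over $x$. These images are pairwise disjoint, and each
meets $E/\mu_d$ in one point. Such a fibre is supported on a tree of smooth
rational curves.

\begin{proposition}\label{prop:X}
The surface $X$ is unirational and simply connected.
\end{proposition}

\begin{proof}
Composing $\iota$ with a nonzero element of $\Hom_R(J,E)$ gives a nonconstant
$\mu_d$-equivariant morphism $C\to E$. Hence $k(X)$ embeds in the field of
invariants $k(C\times C)^{\mu_d}$. In terms of \eqref{eq:C}, this field is
generated by $x_1$, $x_2$ and $z=y_1/y_2$, which satisfy
\[
 x_1^q-x_1=z^d(x_2^q-x_2).
\]
Adjoin an element $v$ with $v^q=z$, and put $\xi=x_1-v^dx_2$. Then
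\[
 \xi^q=x_1^q-z^dx_2^q=x_1-z^dx_2,
\]
and consequently
\[
 x_2=\frac{\xi^q-\xi}{v^d-v^{dq}},\qquad x_1=\xi+v^dx_2,\qquad z=v^q.
\]
Thus $k(X)\subseteq k(v,\xi)$. The latter field has transcendence degree two,
so it is rational.

Let $X'\to X$ be a connected finite \'etale cover. Since $\PP^1$ is simply
connected, the section of $f$ lifts to $X'$. The curve in the Stein
factorization of $X'\to\PP^1$ is irreducible and has a section over $\PP^1$,
so it equals $\PP^1$. All fibres of $X'\to\PP^1$ are therefore connected. On
the other hand, the cover splits completely over a fibre supported on a tree
of smooth rational curves. Its degree must be one.
\end{proof}

\section{Twisted actions}
\label{sec:twist}

Fix divisors $m_i$ of the indices $e_i$. We obtain the morphisms $P_\gamma$
from a ramified abelian cover of $C_0$ which becomes \'etale over $C$.

\begin{proposition}\label{prop:cocycle}
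There are morphisms $P_\gamma:C\to E$, for $\gamma\in\Gamma$, with the
following properties.
\begin{enumerate}[\upshape (a)]
\item $P_{\gamma\delta}(c)=P_\gamma(\delta c)+P_\delta(c)$ for all
$\gamma,\delta\in\Gamma$.
\item $P_\gamma(\zeta c)=\zeta P_\gamma(c)$ for all $\zeta\in\mu_d$.
\item If $c$ lies over $b_i$, the image of the homomorphism
\[
 \Gamma_c\longrightarrow E(k),\qquad\gamma\longmapsto P_\gamma(c),
\]
has order $m_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U_0\subseteq C_0$ and $U\subseteq C$ be the complements of the points
lying over $b_1,\dots,b_s$. Then $U\to U_0$ is an \'etale $\Gamma$-cover. The
image $o_0$ of $o$ belongs to $U_0$ and is fixed by $\mu_d$.

\medskip
\noindent\emph{A torsor over $U_0$.}
For each $i$ choose a point $t_i\in C_0$ over $b_i$. Since $\Pic^0(C_0)$ is
divisible, there is a function on $C_0$ whose divisor is congruent to
$t_i-o_0$ modulo $m_i$. Extracting an $m_i$th root of this function, and
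choosing an embedding $\mu_{m_i}\hookrightarrow E[n]$, we get a class
\[
 \theta_i\in H^1(U_0\setminus\{o_0\},E[n])
 =\Hom\bigl(\pi_1(U_0\setminus\{o_0\})^{\mathrm{ab}},E[n]\bigr).
\]
It is unramified away from $t_i$ and $o_0$, and it sends the inertia group at
$t_i$ onto a subgroup of order $m_i$. Let $\mu_d$ act on such homomorphisms by
$\zeta\cdot\theta'=\zeta\circ\theta'\circ\zeta_*^{-1}$, and put
\[
 \theta=\sum_{\zeta\in\mu_d}\ \sum_{i=1}^s\zeta\cdot\theta_i.
\]
This class is $\mu_d$-invariant. It is tamely ramified, since $p\nmid n$.

A $k$-automorphism of $C_0$ fixing $o_0$ acts trivially on the tame inertia
group at $o_0$. As $\sum\zeta$ annihilates $E$, the class $\theta$ is
unramified at $o_0$. It thus defines an $E[n]$-torsor $T_0\to U_0$. The group
$\mu_d$ permutes the points of $C_0$ over $b_i$ simply transitively, so at
$\zeta t_i$ only the summand $\zeta\cdot\theta_i$ can ramify. Therefore $T_0$
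has ramification index $m_i$ at every point over $b_i$.

\medskip
\noindent\emph{The pullback to $C$.}
The cover $C\to C_0$ is tame, with ramification index $e_i$ at these points.
Since $m_i\mid e_i$, the pullback of $\theta$ is unramified on $C$. It is a
$\mu_d$-invariant element of
\[
 H^1(C,E[n])\simeq\Hom(J[n],E[n]).
\]
Here a homomorphism corresponds to the torsor obtained by pulling back
$[n]:J\to J$ along $\iota$ and changing the structure group. The isomorphism
is compatible with $\mu_d$, because $\iota$ is equivariant. Our class is thus
an $R$-linear map $J[n]\to E[n]$. By Lemma~\ref{lem:hom}, it is the
restriction of some $\varphi\in\Hom_R(J,E)$.

Put $\psi=\varphi\circ\iota$ and
\[
 T=\{(c,e)\in C\times E:\ ne=\psi(c)\}.
\]
This is an \'etale $E[n]$-torsor over $C$. By the choice of $\varphi$, there is
an isomorphism of torsors
\begin{equation}\label{eq:torsor}
 T|_U\simeq U\times_{U_0}T_0.
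\end{equation}
The group $\Gamma$ acts on the right-hand side through the first factor. This
action extends to the smooth projective curve $T$, which may be disconnected,
and it commutes with $E[n]$. For $\gamma\in\Gamma$, the difference between the
$E$-coordinates of $\gamma\cdot(c,e)$ and $(c,e)$ is an $E[n]$-invariant
morphism $T\to E$. It descends to a morphism $P_\gamma:C\to E$. The action on
$T$ is then given by \eqref{eq:action}, and (a) follows.

\medskip
\noindent\emph{Equivariance.}
Let $\zeta\in\mu_d$. Call an automorphism $\tau$ of an $E[n]$-torsor a
\emph{semilinear lift} if it covers $\zeta$ and satisfies
$\tau(t+a)=\tau(t)+\zeta a$ for $a\in E[n]$. Since $\theta$ is invariant, $T_0$
has a semilinear lift $\tau_0$. Through \eqref{eq:torsor}, the automorphism
$\zeta\times\tau_0$ is a semilinear lift to $T|_U$, and it commutes with
$\Gamma$.

Since $\psi$ is equivariant, $(c,e)\mapsto(\zeta c,\zeta e)$ is another
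semilinear lift. As $U$ is connected, the two lifts differ by translation by
an element of $E[n]$. Hence the second lift also commutes with $\Gamma$. This
is (b).

\medskip
\noindent\emph{Stabilizers.}
Let $c$ lie over $b_i$, and let $t\in T$ lie over $c$. The kernel of the
homomorphism in (c) is the stabilizer $\Gamma_t$. Since $T\to C$ is \'etale,
the ramification index of $T\to C_0$ at $t$ is $e_i$. The same morphism
factors through $T/\Gamma$, which is the smooth compactification of $T_0$.
This gives $e_i=|\Gamma_t|\,m_i$, and (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
By (a) and (b), formula \eqref{eq:action} defines an action of $\Gamma$ on
$C\times E$ which commutes with $\mu_d$. It lifts to the blow-up and descends
to $X$, and $f$ is equivariant. Put
\[
 Y=X/\Gamma.
\]
Then $Y$ is unirational by Proposition~\ref{prop:X}, and $f$ induces a
fibration $Y\to\PP^1/\Gamma$. Away from the $b_i$, its fibres are isomorphic
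to fibres of $f$. They are not multiple, because $f$ has a section.

Let $x\in\PP^1$ lie over $b_i$, and choose $c\in C$ over $x$. We have
$h(x)\ne0$ and $\Gamma_x=\Gamma_c$. So $X_x\simeq\{c\}\times E$, and
$\gamma\in\Gamma_x$ acts on this fibre as translation by $P_\gamma(c)$. By
(c), all points of $X_x$ have the same stabilizer $K_x\le\Gamma_x$, of order
$e_i/m_i$. Points outside these fibres have trivial stabilizer.

The cyclic group $K_x$ has order prime to $p$ and fixes a smooth curve
pointwise. It therefore acts by pseudoreflections, and $Y$ is smooth. Along
$X_x$, the morphisms $X\to Y$ and $X\to\PP^1/\Gamma$ have ramification indices
$e_i/m_i$ and $e_i$. Hence the fibre of $Y$ over $b_i$ has multiplicity $m_i$.

Since $p\nmid dn$, we have
\[
 H^j(Y,\OO_Y)=H^j(C\times E,\OO)^{\Gamma\times\mu_d}.
\]
For $j=1$ the $\mu_d$-invariants already vanish, because $C/\mu_d$ and
$E/\mu_d$ are rational. For $j=2$ we count invariant regular $2$-forms. Each
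regular $2$-form is $\eta\wedge\omega$ for a regular differential $\eta$ on
$C$, and
\[
 \gamma^*(\eta\wedge\omega)
 =\gamma^*\eta\wedge(\omega+P_\gamma^*\omega)=\gamma^*\eta\wedge\omega.
\]
The invariant forms thus correspond to the regular differentials on $C_0$ with
$\zeta^*\eta=\zeta^{-1}\eta$. By \eqref{eq:C0}, these have the basis
$u^j\,du/w$, with $0\le j\le r/d-2$. Hence $p_g(Y)=r/d-1$. The same count on
$C$ gives $p_g(X)=(q+1)/d-1$.

As $X$ is simply connected, every connected \'etale Galois cover of $Y$ is of
the form $X/H$ with $H$ normal in $\Gamma$. The map $X/H\to Y$ is \'etale
exactly when $H$ contains all the stabilizers. Therefore
\begin{equation}\label{eq:pi1}
 \pi_1(Y)\simeq\Gamma/\langle K_x: x\text{ lies over some }b_i\rangle.
\end{equation}
If $m_i=e_i$ for all $i$, the action is free and $\pi_1(Y)\simeq\Gamma$. If
moreover $q+1>2d$, then $X$ is an elliptic surface with $p_g(X)\ge2$. It has
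Kodaira dimension one, and so does its \'etale quotient $Y$.
\end{proof}

\section{Fundamental groups and multiple fibres}
\label{sec:classification}

We use Dickson's classification in the following form; see
\cite[Theorem~1]{VM}. A finite group of order prime to $p$ embeds in
$\PGL_2(k)$ if and only if it is cyclic, dihedral, $A_4$, $S_4$ or $A_5$. The
ramification indices $(e_i)$ are $(n,n)$ for a cyclic group of order $n>1$,
and $(2,2,m)$ for a dihedral group of order $2m$. For $A_4$, $S_4$ and $A_5$
they are $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$.

\begin{proposition}\label{prop:necessary}
If $Y$ is a unirational surface over $k$ which is not of general type, then
$\pi_1(Y)$ is a finite group of order prime to $p$ which embeds in
$\PGL_2(k)$.
\end{proposition}

\begin{proof}
The group $\Gamma=\pi_1(Y)$ is finite of order prime to $p$ by
\cite{Serre,Crew,Ekedahl}. In particular the first Betti number of $Y$ is
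zero. We may assume that $Y$ is minimal and apply the classification of
surfaces \cite{Mumford,BM}. If the Kodaira dimension is $-\infty$, then $Y$ is
rational. If it is zero, then $Y$ is a K3 or an Enriques surface. In these
cases $|\Gamma|\le2$.

Suppose that the Kodaira dimension is one, and let $\widetilde Y$ be the
universal cover. It is minimal of Kodaira dimension one, so
$K_{\widetilde Y}^2=0$. Its odd Betti numbers vanish, so its Euler number is
positive. Noether's formula gives
\begin{equation}\label{eq:chi}
 \chi(\OO_{\widetilde Y})>0.
\end{equation}
The pluricanonical fibration of $\widetilde Y$ is $\Gamma$-equivariant, and its
generic fibre has arithmetic genus one. Its base is $\PP^1$, since
$\widetilde Y$ is simply connected. It suffices to show that $\Gamma$ acts
faithfully on this base.

Otherwise some $\sigma\in\Gamma$ of prime order $\ell\ne p$ acts trivially on
it. Put $Z=\widetilde Y/\langle\sigma\rangle$, with induced fibration
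$\phi:Z\to\PP^1$. The direct image of $\OO_{\widetilde Y}$ on $Z$ is
$\bigoplus_{j=0}^{\ell-1}L^j$ for a torsion line bundle $L$. Let
$\widetilde F$ and $F$ be the generic fibres of $\widetilde Y$ and $Z$. Since
$H^0(\widetilde F,\OO)$ is one-dimensional, we have $H^0(F,L)=0$. Moreover
\[
 \chi(F,L)=\chi(\OO_F)=\chi(\OO_{\widetilde F})/\ell=0,
\]
so $H^1(F,L)=0$. Thus the torsion-free sheaf $\phi_*L$ is zero, and
$R^1\phi_*L$ has finite length. The Leray spectral sequence gives
$\chi(Z,L)\le0$. However, Riemann--Roch and \eqref{eq:chi} give
\[
 \chi(Z,L)=\chi(\OO_Z)=\chi(\OO_{\widetilde Y})/\ell>0.
\]
This contradiction completes the proof.
\end{proof}

The passage to general type uses the standard inseparable cyclic covers; see
\cite[Section~V.5]{Kollar}.

\begin{lemma}\label{lem:general-type}
Let $p$ be odd and let $Y$ be a unirational surface over $k$. There is a
unirational surface $Y'$ of general type with $\pi_1(Y')\simeq\pi_1(Y)$.
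\end{lemma}

\begin{proof}
Choose a very ample line bundle $L$ such that $\omega_Y\otimes L^{p-1}$ is
ample. The sections of $L^p$ generate $2$-jets at every point. Those having a
degenerate critical point at a given point of $Y$ form a subset of codimension
three. So a general section $\sigma$ has only nondegenerate critical points.
The cover $z^p=\sigma$ is smooth except over these points, where it has the
formal equation $z^p=xy$. Thus it has only rational double points. Its
dualizing sheaf is the pullback of $\omega_Y\otimes L^{p-1}$, so its minimal
resolution $Y'$ is of general type.

We have $k(Y)\subseteq k(Y')\subseteq k(Y)^{1/p}$, so $Y'$ is unirational. A
purely inseparable dominant rational map of surfaces induces a surjection on
fundamental groups. Indeed, $\pi_1$ is a birational invariant, and a separable
field extension is linearly disjoint from a purely inseparable one. The field
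$k(Y)^{1/p}$ belongs to a surface isomorphic to $Y$ as a scheme. We obtain
surjections $\pi_1(Y)\to\pi_1(Y')\to\pi_1(Y)$, and they are bijective because
$\pi_1(Y)$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
In characteristic zero only the trivial group occurs. In positive
characteristic, (i) implies (ii) by Proposition~\ref{prop:necessary} and
Dickson's classification.

Conversely, let $\Gamma$ be as in (ii), of order $n$. By Dirichlet's theorem
there are primes $p\equiv-1\pmod{2n}$. For any such prime, $\Gamma$ embeds in
$\PGL_2(k)$, and \eqref{eq:hyp} holds with $d=2$ and $q=p^a$ for every odd
$a$. Take $m_i=e_i$ in Theorem~\ref{thm:construction}. For odd $a\ge3$ we get
unirational surfaces of Kodaira dimension one with fundamental group $\Gamma$,
and their geometric genera tend to infinity with $a$. The last assertion
follows from Lemma~\ref{lem:general-type}.
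\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibres}]
Let $Y$ be a unirational elliptic surface with multiple fibres of
multiplicities $m_i$, all prime to the characteristic. Its base is $\PP^1$ by
L\"uroth's theorem. The image of a general line under a parametrization gives a
morphism $\PP^1\to Y$ whose composite $\rho:\PP^1\to\PP^1$ with the fibration
is nonconstant. Over the $i$th multiple fibre, all ramification indices of
$\rho$ are divisible by $m_i$. The same holds for the separable part of
$\rho$, since $m_i$ is prime to the characteristic. If this separable part has
degree $\delta$, the Riemann--Hurwitz formula gives
\[
 2\delta-2\ge\delta\sum_{i=1}^s\Bigl(1-\frac1{m_i}\Bigr).
\]
This proves \eqref{eq:spherical}.

Conversely, \eqref{eq:spherical} means that $s\le2$, or that the $m_i$ are, up
to order, one of the triples $(2,2,m)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$. In the
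first case, add entries equal to $1$ to obtain a pair, and let $\Gamma$ be
cyclic of order $2m_1m_2$. In the second case, let $\Gamma$ be the group whose
ramification indices are the $m_i$. Now apply Theorem~\ref{thm:construction}
with $d=2$ and a prime $q=p\equiv-1\pmod{2|\Gamma|}$.
\end{proof}

\section{Examples}
\label{sec:examples}

The choice $d=3$ enlarges the set of characteristics for groups of order
divisible by three.

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Suppose that $3\mid n$ and $p\equiv-1\pmod n$. Then $3$ divides $p^2-p+1$, so
$p^3\equiv-1\pmod{3n}$. Thus \eqref{eq:hyp} holds with $d=3$ and $q=p^3$.
Applying Theorem~\ref{thm:construction} to $A_5$ and $S_3$, with $m_i=e_i$,
gives the first assertion of (i), and (ii). For $p=179$ and $\Gamma=A_5$ we may
take $d=3$ and $q=p$. Then $q+1=dn$, so $p_g=0$.

For (iii), choose a power $q\equiv-1\pmod{2m_1m_2}$ of $p$. Let $d=2$, and let
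$\Gamma$ be cyclic of order $n=(q+1)/2$. Both $m_1$ and $m_2$ divide
$e_1=e_2=n$. Theorem~\ref{thm:construction} gives a surface with the required
multiple fibres and with $p_g=0$. The two groups $K_x$ have indices $m_1$ and
$m_2$ in $\Gamma$, so they generate the subgroup of index $\gcd(m_1,m_2)$. The
assertion on the fundamental group follows from \eqref{eq:pi1}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:construction} gives the following unirational surfaces, all
of Kodaira dimension one.
\[
\begin{array}{c|cccccc}
 \pi_1(Y) & S_3 & S_3 & A_4 & S_4 & A_5  & A_5\\ \hline
 p        & 5   & 11  & 23  & 47  & 59   & 179\\
 q        & 5^3 & 11  & 23  & 47  & 59^3 & 179\\
 d        & 3   & 2   & 2   & 2   & 3    & 3\\
 p_g(Y)   & 6   & 0   & 0   & 0   & 1140 & 0
\end{array}
\]
\end{remark}

\end{document}
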